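\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\dec}{\mathsf{Dec}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ball}{\mathcal{B}}

\title{Locating Adversarial Deletions with Optimal Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correcting $t$ oblivious deletions takes redundancy $\sim t\log n$. For adversarial deletions, the best published codes use nearly twice as much. We show that this factor of two disappears if the decoder may leave polylogarithmically many bits undetermined.
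\begin{itemize}
\item (Locating deletions) For every constant $t$, there are binary codes with redundancy at most $t\log n$ such that, after any $t$ deletions, the decoder recovers the entire codeword outside $t$ known intervals of length $O_t(\log^3 n)$. The codes are deterministic and the decoder never fails.
\item (Exact trade-off) The optimal redundancy for recovering the codeword to within Hamming distance $w$ after $t$ adversarial deletions is $t\log(n/w)\pm O_t(1)$, for every $w$ between $K_t\log^3 n$ and $n$.
\item (Bursts imply edits) Every code correcting $t$ bursts of two adjacent substitutions, over an alphabet of polylogarithmic size, yields a binary code correcting $t$ insertions, deletions and substitutions with only $O_t(1)$ more redundant bits.
\end{itemize}
Both constructions start from the fact that, at a cost of $O_t(1)$ bits, all codewords that could be confused with one another can be made to agree on a noisy copy of themselves. The codes are existential, and we do not determine the optimal redundancy for exact decoding.
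\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A deletion does two kinds of damage. It destroys one bit, and it moves every later bit to the wrong position. The second kind, the loss of synchronization, has no counterpart for erasures or bit flips, and it is the usual explanation for how poorly deletion codes are understood.

The basic open problem concerns a constant number $t$ of adversarial deletions. Levenshtein \cite{Lev66} showed that the optimal redundancy lies between $t\log n-O_t(1)$ and $2t\log n+O_t(1)$, and that the lower bound is attained for $t=1$. For $t\ge2$ the leading coefficient did not move for six decades, until En Gad \cite{EnG26a} lowered it from $2t$ to $2t-1$.

One can approach the coefficient $t$ by asking for less. Con and Li \cite{CL25} showed that it is the right coefficient for \emph{oblivious} deletions, where the encoder is randomized and the adversary does not see the codeword. It is also approached by list decoding with a large constant list size \cite{CGSY26}. However, an oblivious code promises nothing once the adversary sees the codeword, and the candidates on a list may disagree in a constant fraction of their positions.

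In this work we keep the adversary at full strength and allow no probability of failure. We ask the decoder to restore synchronization, and we forgive a few wrong bits.

\begin{definition}[Approximate and locating codes]\label{def:main}
Let $C\subseteq\zo^n$. Its redundancy is $n-\log|C|$.
\begin{enumerate}
\item $C$ is a \emph{$(t,w)$-approximate deletion code} if there is a decoder $\dec$ with outputs in $\zo^n$ such that $\dec(z)$ and $x$ differ in at most $w$ positions, whenever $z$ is obtained from $x\in C$ by at most $t$ deletions.
\item $C$ is a \emph{$(t,w)$-locating code} if for every word $z$ of length at least $n-t$ there are at most $t$ intervals, each of length at most $w/t$, outside of which all codewords having $z$ as a subsequence agree.
\end{enumerate}
\end{definition}

A locating code turns $t$ deletions into $t$ short bursts of erasures, so it is in particular an approximate code. For $w=0$, both notions coincide with that of a $t$-deletion code. There are three reasons to study small positive $w$.
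\begin{enumerate}
\item The relaxation isolates synchronization. For $t$ bit flips, recovery to within distance $w\ge t$ needs no redundancy at all. For $t$ deletions and $w=n^{o(1)}$, Levenshtein's lower bound of $\sim t\log n$ survives (Proposition~\ref{prop:lower}).
\item The source of the factor of two is still present. A typical word is confusable with $\Theta_t(n^{2t})$ others, and almost all of them are far from it in Hamming distance. An approximate code has to avoid all of these far conflicts.
\item The answer tells us where the difficulty of exact decoding lies. We will see that the far conflicts can be removed at the sphere-packing cost, and that what remains reduces to a question about substitution errors.
\end{enumerate}

\begin{table}[t]
\centering\small
\begin{tabular}{c|c|c|c|c}
Codes & Adversary & Decoder's output & Redundancy & Polytime?\\\hline
\cite{Lev66,GSY26} & Full & Codeword & $\sim2t\log n$ & Yes\\
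\cite{EnG26a,EnG26b} & Full & Codeword & $\sim(2t-1)\log n$ & Yes\\
\cite{CGSY26} & Full & List of size $L$ & $\sim(1+1/L)t\log n$ & Yes\\
\cite{CL25} & Oblivious & Message, w.h.p. & $\sim t\log n$ & No\\\hline
Theorem~\ref{thm:main} & Full & All but $w$ bits & $t\log(n/w)+O_t(1)$ & No\\
Proposition~\ref{prop:lower} & Full & All but $w$ bits & $\ge t\log(n/w)-O_t(1)$ &
\end{tabular}
\caption{Binary codes for a constant number $t$ of deletions. In the first two rows, the second reference gives the efficient construction. In the last two rows, $K_t\log^3n\le w\le n$.}
\label{tab:summary}
\end{table}

\subsection{Our results}

Throughout, $t\ge1$ is a constant and $n$ is sufficiently large in terms of $t$. Table~\ref{tab:summary} compares our results with earlier ones.

\paragraph*{Lower bound.} A packing argument gives the benchmark.

\begin{proposition}\label{prop:lower}
For every integer $w\ge\log n$, every $(t,w)$-approximate deletion code of length $n$ has redundancy at least $t\log(n/w)-O_t(1)$.
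\end{proposition}

\paragraph*{Optimal locating codes.} Our main result meets this bound up to an additive constant. Put $K_t=10^7t^2$; we make no attempt to optimize constants.

\begin{theorem}\label{thm:main}
For every integer $w$ with $K_t\log^3n\le w\le n$, there is a $(t,w)$-locating code $C\subseteq\zo^n$ with redundancy at most $t\log(n/w)+O_t(1)$. Moreover, after any mixture of at most $t$ insertions and deletions, a codeword of $C$ can be recovered to within Hamming distance $w$.
\end{theorem}

\begin{corollary}\label{cor:exact}
For $K_t\log^3n\le w\le n$, the optimal redundancy of $(t,w)$-approximate deletion codes, and that of $(t,w)$-locating codes, is $t\log(n/w)\pm O_t(1)$.
\end{corollary}

Equivalently, the largest such code has $\Theta_t(2^n(w/n)^t)$ words. For polylogarithmic $w$, the best bound that we know how to obtain from the literature is $\sim(2t-1)\log n$, by decoding exactly.

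\paragraph*{Burst codes imply edit codes.} Our second result is about exact decoding. Let $Q$ be a prime. Call two vectors in $\F_Q^n$ \emph{$s$-burst close} if the coordinates where they differ can be covered by $s$ sets of the form $\{j,j+1\}$. Let $\beta_s(n,Q)$ be the minimum of $n\log Q-\log|D|$ over all sets $D\subseteq\F_Q^n$ in which no two distinct vectors are $s$-burst close. Thus $\beta_{2t}$ is the optimal redundancy for correcting $t$ bursts of two substitutions, and $\beta_t$ is the optimal redundancy for correcting $t$ bursts of two erasures.

\begin{theorem}\label{thm:burst}
There is a constant $K'_t$ such that the following hold for every prime $Q\ge(\log n)^{K'_t}$.
\begin{enumerate}
\item There is a binary code of length $n$ that corrects any mixture of $t$ insertions, deletions and substitutions, with redundancy at most $\beta_{2t}(n,Q)+O_t(1)$.
\item There is a binary $t$-deletion code of length $n$ with redundancy at most $t\log n+\beta_t(n,Q)$.
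\end{enumerate}
\end{theorem}

The arguments of Hamming and Varshamov give (see Appendix~\ref{app:beta})
\begin{equation}\label{eq:beta}
\lfloor s/2\rfloor\log n-O_s(1)\le\beta_s(n,Q)\le(s-1)\log n+2s\log Q .
\end{equation}
So either part of Theorem~\ref{thm:burst} gives another proof of En Gad's coefficient $2t-1$ for binary deletion codes, and any improvement for bursts carries over to deletions. In particular, a positive answer to the following question, in which synchronization plays no role, would show that Levenshtein's lower bound has the right leading term.

\begin{question}
Is $\beta_{2t}(n,Q)\sim t\log n$ when $Q$ is polylogarithmic in $n$?
\end{question}

\begin{remark}
We state the limits of these results. They do not lower the coefficient $2t-1$ for exact decoding. We give no polynomial-time encoder or decoder. The codes are not systematic, so the approximation guarantee concerns the codeword and not a separately encoded message.
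\end{remark}

\begin{remark}
One code can serve both kinds of adversary. Con and Li \cite{CL25} show that appending $O_t(\log(L/\varepsilon)+\log\log n)$ bits to a code that is list-decodable from $t$ deletions with list size $L$ gives a $t$ oblivious deletion code with error $\varepsilon$. The code of Theorem~\ref{thm:main} has list size at most $(2w)^t$ (Section~\ref{ssec:code}). Taking $w=\lceil K_t\log^3n\rceil$ gives an oblivious code with redundancy $t\log n+O_{t,\varepsilon}(\log\log n)$. If the adversary does see the codeword, the first $n-t$ received bits still determine all but $O_{t,\varepsilon}(\log^3n)$ of its bits.
\end{remark}

\subsection{Related work}

\paragraph*{Exact decoding.} Before En Gad's work, Alon, Bourla, Graham, He and Kravitz \cite{ABGHK24} enlarged the greedy codes by a logarithmic factor, and Guruswami and H{\aa}stad \cite{GH21} attained the coefficient $4$ explicitly for $t=2$. The coefficients $2t$ and $2t-1$ are now attained explicitly for all $t$; see \cite{GSY26,EnG26b} and the references there. A similar gap is long-standing for nonbinary substitution codes, where Yekhanin and Dumer \cite{YD04} obtain the coefficient $2t-2+1/(2t-1)$ over every fixed alphabet. The question above is therefore likely to be hard.

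\paragraph*{Restoring synchronization.} The synchronization strings of Haeupler and Shahrasbi \cite{HS17} convert insertions and deletions into erasures and substitutions by attaching an index to every symbol. Kas Hanna and Bitar \cite{KB21} construct codes that reveal the number of deletions in each block of a word. These works are the closest to ours in aim. They are designed for many errors, and they pay redundancy in every symbol or block. For few errors, it is standard to use patterns already present in the word as markers \cite{BGZ18,CJLW22}. Our anchors are a variant of this idea.

\paragraph*{Tools that we borrow.} Protecting an integer vector by power sums is due to Varshamov \cite{Var73}, and Dolecek and Anantharam \cite{DA10} applied such checks to run lengths to correct repetitions. We choose reference words by the clustering with exponential random shifts of Miller, Peng and Xu \cite{MPX13}, in an exponential-clock form. The resulting distribution is the exponential mechanism of McSherry and Talwar \cite{MT07}. To our knowledge, the use of a shared reference to label positions and the smoothing step of Lemma~\ref{lem:smooth} are new.

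\subsection{Organization}
Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:lower} proves Proposition~\ref{prop:lower}. Section~\ref{sec:ref} builds the shared reference. It is used in Section~\ref{sec:main} to prove Theorem~\ref{thm:main} and in Section~\ref{sec:burst} to prove Theorem~\ref{thm:burst}.

\section{Technical Overview}\label{sec:overview}

Suppose that every word could be divided into $N\approx n/w$ numbered blocks, in such a way that a deletion shortens exactly one nearby block by one. Then $t$ deletions subtract $t$ unit vectors from the vector of block lengths. Since these changes all have the same sign and size, they are determined by $t$ power sums modulo a prime of size about $N$. This costs $t\log N$ bits, half of what a Reed--Solomon code pays to find $t$ arbitrary changes.

The saving is fragile: it needs \emph{every} deletion to cause exactly one unit change. Blocks cut at marker patterns do not have this property. A deletion can destroy a marker, merge two blocks and renumber all later ones, and the adversary can spend all $t$ deletions this way. We obtain the property in two steps.

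\begin{itemize}
\item \emph{A shared reference.} Each word $x$ picks a random word $c$ with probability proportional to $\lambda^{d(x,c)}$, where $d$ is the insertion-deletion distance and $\lambda$ is a small constant. Typically $c$ is a lightly corrupted copy of $x$. Changing $x$ by $2t$ edits changes each probability by only a constant factor. Hence the choices can be coupled so that a constant fraction of all words pick the same $c$ as \emph{all} of their neighbors, and we keep only those words. Now cut $c$ into pieces of length $k=\Theta(\log n)$. The $i$th \emph{anchor} of a word is the position where the $i$th piece approximately occurs. A few edits cannot destroy or renumber an anchor.

\item \emph{Smoothing.} An insertion moves the anchors to its right by $1$ and fixes those to its left, but it may move a few nearby anchors by $O(k)$ in either direction. We therefore define a block boundary as an average of all anchors, with weights that decay geometrically at a scale of $500k$ anchors. Wherever the insertion lands, the well-behaved anchors on each side outweigh the few erratic ones. So every boundary moves by an amount in $[0,1]$, and all boundaries but one move by almost exactly $0$ or $1$. After rounding, exactly one block length changes, by exactly one.
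\end{itemize}

Making the geometric tails negligible requires $\Theta_t(k\log n)$ anchors per block. Each anchor accounts for about $k$ bits, which explains the threshold $\log^3n$.

For Theorem~\ref{thm:burst}(1) we skip the smoothing and cut at every twentieth anchor. An edit then changes at most two adjacent segments, which is a burst.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, $[m]=\{1,\dots,m\}$, and $\sim$ hides a factor $1+o(1)$. Words are binary, and $\circ$ is concatenation. We write $u(a,b]=u_{a+1}\cdots u_b$, reading $u_i=0$ for $i>|u|$. The distance $d(u,v)$ is the least number of insertions and deletions that turn $u$ into $v$. For words of length $n$ and $s\le n$, we have $d(u,v)\le2s$ if and only if $u$ and $v$ have a common subsequence of length $n-s$. Let $\Ball_r(x)=\{u:d(u,x)\le r\}$. For constant $r$ and $|x|=n$ large, $|\Ball_r(x)|\le(4n)^r$.

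\subsection{Facts about edit distance}

The following facts are routine. They are proved in Appendix~\ref{app:facts}.

\begin{lemma}\label{lem:facts}
\leavevmode
\begin{enumerate}
\item Let $c=c^1\circ\dots\circ c^m$. Then $d(x,c)$ is the minimum of $\sum_id(x^i,c^i)$ over all factorizations $x=x^1\circ\dots\circ x^m$, with empty factors allowed.
\item For all words $u,v$ and all $0\le a\le b$, we have $d(u(a,b],v(a,b])\le2d(u,v)$.
\item For $s\le k$, at most $\binom ks^22^s$ words of length $k$ are within distance $2s$ of a given word of length $k$.
\item For $L,s\ge1$ there is a coloring $\chi_{L,s}$ of the words of length at most $L$, using at most $(L+1)(2L^2)^s$ colors, such that two distinct words of the same color have the same length and distance greater than $2s$.
\end{enumerate}
\end{lemma}

\subsection{Power sums}

\begin{lemma}\label{lem:newton}
Let $P>t$ be prime, and let $J,J'$ be multisets in $\F_P$ of the same size $s\le t$. If $\sum_{j\in J}j^e=\sum_{j\in J'}j^e$ for all $e\in[t]$, then $J=J'$.
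\end{lemma}
\begin{proof}
Since $1,\dots,s$ are invertible in $\F_P$, Newton's identities determine the coefficients of $\prod_{j\in J}(X-j)$ from the first $s$ power sums.
\end{proof}

\subsection{Probability}

By Hoeffding's inequality, a sum of $L$ independent uniform bits is at most $L/4$ with probability at most $e^{-L/8}$. We also use two properties of independent exponential random variables. The infimum of a countable family with summable rates is exponential, and its rate is the sum of the rates. If $X$ and $Y$ have rates $a$ and $b$, then $\Pr[X<Y]=a/(a+b)$.

\section{Lower Bound}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $C$ be a $(t,w)$-approximate deletion code and put $L=8(w+\lceil(t+2)\log n\rceil)$. Note that $L=O_t(w)$. Call $z\in\zo^{n-t}$ \emph{rigid} if any two of its substrings of length $L$ whose starting positions differ by some $s\in[t]$ disagree in more than $2w$ places. For uniform $z$ and fixed $s$, the bits $z_i\oplus z_{i+s}$ are independent and uniform. Since $2w\le L/4$, the fraction of words that are not rigid is at most $tne^{-L/8}\le tn^{-t-1}$.

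We count the $|C|\binom nt$ pairs $(x,\{p_1<\dots<p_t\})$ with $x\in C$ according to the word $z$ left by deleting the positions $p_1,\dots,p_t$ from $x$. Such a pair is determined by $z$, the positions and the $t$ deleted bits. So every $z$ arises from at most $2^t\binom nt$ pairs.

Suppose that a rigid $z$ arises from both $(x,\{p_i\})$ and $(y,\{q_i\})$, where $x=y$ is allowed. Both words are within Hamming distance $w$ of $\dec(z)$, so they disagree in at most $2w$ places. We claim that $|p_i-q_i|\le2tL$ for all $i$. If not, say $q_i-p_i>2tL$. At least $2tL$ positions lie strictly between $p_i$ and $q_i$, and at most $2t-2$ of them are deleted from $x$ or from $y$. So some $L$ consecutive positions among them are deleted from neither word. For $e$ in this run, $x_e=z_{e-a}$ and $y_e=z_{e-b}$, with constants $t\ge a\ge i>b\ge0$. By rigidity, $x$ and $y$ disagree in more than $2w$ places, a contradiction.

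Hence a rigid $z$ arises from at most $2^t(4tL+1)^t$ pairs, and
\[
|C|\binom nt\le2^n(4tL+1)^t+tn^{-t-1}2^n\binom nt .
\]
This gives $|C|=O_t(2^n(w/n)^t)$.
\end{proof}

\section{A shared reference word}\label{sec:ref}

In this section $r\ge1$ is a constant and $n$ is large in terms of $r$. For the rest of the paper, $k$ is the least multiple of $32$ that is at least $6\log n$. In particular, $k\le7\log n$.

\begin{definition}
A word $x\in\zo^n$ is \emph{generic} if any two non-overlapping substrings of $x$ of length $k$ have distance greater than $k/16$.

Let $c$ be a word with $2k\le|c|\le2n$ and put $m=\lfloor|c|/k\rfloor-1$. The \emph{pieces} of $c$ are the factors in $c=c^1\circ\dots\circ c^{m+1}$, where $|c^i|=k$ for $i\in[m]$ and $k\le|c^{m+1}|<2k$. We say that $c$ \emph{tracks} $x$ if there is a factorization $x=x^1\circ\dots\circ x^{m+1}$ with $d(x^i,c^i)\le k/200$ for all $i$. A word of length outside $[2k,2n]$ tracks nothing.
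\end{definition}

\subsection{Choosing the reference}

\begin{lemma}\label{lem:ref}
There is a set $A\subseteq\zo^n$ with $|A|\ge2^{n-1600r-2}$, and a word $c_x$ for each $x\in A$, such that:
\begin{enumerate}
\item every $x\in A$ is generic, and $c_x$ tracks $x$;
\item if $x,y\in A$ and $d(x,y)\le r$, then $c_x=c_y$.
\end{enumerate}
\end{lemma}

Put $\lambda=2^{-800}$. For $x\in\zo^n$, give each finite word $c$ the weight $\lambda^{d(x,c)}$, and let $Z_x$ be the total weight. The word $c=x$ shows that $Z_x\ge1$.

\begin{claim}\label{clm:track}
For every $x\in\zo^n$, the sum $Z_x$ is finite, and the words that track $x$ have total weight at least $Z_x/2$.
\end{claim}
\begin{proof}
A word of length $\ell>2n$ has distance at least $\ell/2$ from $x$. Such words have total weight at most $\sum_{\ell>2n}2^\ell\lambda^{\ell/2}=o(1)$, so $Z_x$ is finite. Words of length less than $2k$ have total weight at most $2^{2k}\lambda^{n-2k}=o(1)$.

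Let $c$ be any other word that does not track $x$. By Lemma~\ref{lem:facts}(1), some factorization of $x$ has $\sum_id(x^i,c^i)=d(x,c)$. Some term $s=d(x^i,c^i)$ exceeds $k/200$. Let $c'$ be the word obtained from $c$ by replacing $c^i$ with $x^i$. Then $d(x,c')\le d(x,c)-s$, so the weight of $c$ is at most $\lambda^s$ times the weight of $c'$.

Given $c'$ and $s$, the word $c$ is determined by $i$, $|x^i|$ and $c^i$, since the replaced factor begins after position $(i-1)k$. These have at most $2n$, $2k+s$ and $2^{2k}$ possible values, respectively. For $s>k/200$ we have $2k+s\le401s\le2^{200s}$. So these words $c$ have total weight at most
\[
Z_x\cdot2n\cdot2^{2k}\sum_{s>k/200}2^{-600s}\le Z_x\cdot4n\cdot2^{-k}=o(Z_x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ref}]
Two fixed non-overlapping substrings of a uniform word are independent. By Lemma~\ref{lem:facts}(3) with $s=k/32$, the probability that they are within distance $k/16$ is at most
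\[
2^{(2H(1/32)+1/32-1)k}\le2^{-k/2}\le n^{-3},
\]
where $H$ is the binary entropy function and $H(1/32)<0.21$. By a union bound, at least half of all words are generic.

Give every finite word $c$ an independent exponential variable $E_c$ of rate $1$. Put $S_x(c)=E_c\lambda^{-d(x,c)}$, which is exponential with rate $\lambda^{d(x,c)}$. Say that $c$ \emph{wins} at $x$ if
\[
\lambda^{-2r}S_x(c)<\inf_{c'\ne c}S_x(c').
\]
At most one word wins at $x$. Writing $\mu=\lambda^{d(x,c)}$, we have
\[
\Pr[c\text{ wins at }x]=\frac{\lambda^{2r}\mu}{\lambda^{2r}\mu+Z_x-\mu}\ge\frac{\lambda^{2r}\mu}{Z_x}.
\]
Let $A$ be the set of generic $x$ at which some word tracking $x$ wins, and let $c_x$ be that word. By Claim~\ref{clm:track}, the expected size of $A$ is at least $2^{n-1}\cdot\lambda^{2r}/2$. Fix an outcome in which $A$ is at least this large.

The first property holds by definition. For the second, let $x,y\in A$ with $d(x,y)\le r$. By the triangle inequality, every $c'\ne c_x$ satisfies
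\[
S_y(c_x)\le\lambda^{-r}S_x(c_x)<\lambda^{r}S_x(c')\le S_y(c').
\]
So $c_x$ is the unique minimizer of $S_y$. Since $c_y$ also minimizes $S_y$, we get $c_x=c_y$.
\end{proof}

\subsection{Anchors}

Fix a word $c$ with pieces $c^1,\dots,c^{m+1}$. For a word $u$ and $i\in[m]$, an \emph{$i$-match} in $u$ is an integer $a$ with $0\le a\le|u|-k$ and $d(u(a,a+k],c^i)\le k/50$. For $i\in\Z$, the $i$th \emph{anchor} of $u$ is
\[
a_i(u)=\begin{cases}
0&\text{if }i\le0,\\
\text{the least $i$-match in $u$ (or $0$ if there is none)}&\text{if }i\in[m],\\
|u|&\text{if }i>m.
\end{cases}
\]
Anchors depend only on $u$ and $c$.

To analyze them, suppose that $x$ is generic and $c$ tracks $x$, and fix a factorization witnessing this. Define
\[
\alpha_i=|x^1\circ\dots\circ x^{i-1}|\quad(i\in[m]),\qquad
\iota(p)=|\{i\in[m]:\alpha_i<p\}|\quad(p\in[n+r]).
\]
Each $|x^i|$ is within $k/200$ of $|c^i|$. Therefore
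\begin{equation}\label{eq:gaps}
k/2\le\alpha_{i+1}-\alpha_i\le2k\quad(1\le i<m),\qquad k+r\le n-\alpha_m\le4k-r .
\end{equation}
In particular, $\iota$ is nondecreasing, has values in $[m]$, and takes each value at most $4k$ times.

A \emph{step near $x$} is a triple $(u,u',p)$ such that $u,u'\in\Ball_r(x)$ and $u$ is obtained by deleting the $p$th symbol of $u'$.

\begin{lemma}\label{lem:anchor}
Let $x$ be generic and let $c$ track $x$.
\begin{enumerate}
\item For $u\in\Ball_r(x)$ and $i\in[m]$, the word $u$ has an $i$-match, and every $i$-match $a$ in $u$ satisfies $|a-\alpha_i|\le2k$.
\item Let $(u,u',p)$ be a step near $x$, and put $\delta_i=a_i(u')-a_i(u)$ for $i\in\Z$. Then $|\delta_i|\le4k$ for all $i$. If $i<\iota(p)-5$, then $\delta_i=0$ and $a_i(u')<p$. If $i>\iota(p)+5$, then $\delta_i=1$ and $a_i(u')\ge p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $X=x(\alpha_i,\alpha_i+k]$. One of $X$ and $x^i$ is a prefix of the other, and their lengths differ by at most $k/200$. Hence $d(X,c^i)\le k/100$.

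For $0\le a\le|u|-k$, put $a'=\min(a,n-k)$, so that $0\le a-a'\le r$. Shifting a window by one position changes it by distance at most $2$. Together with Lemma~\ref{lem:facts}(2), this gives
\[
d\big(u(a,a+k],\,x(a',a'+k]\big)\le4r\le k/100 .
\]
By \eqref{eq:gaps} we may take $a=a'=\alpha_i$, which shows that $\alpha_i$ is an $i$-match. Conversely, if $a$ is an $i$-match, then
\[
d\big(x(a',a'+k],X\big)\le k/100+k/50+k/100<k/16 .
\]
As $x$ is generic, these two substrings overlap. So $|a'-\alpha_i|<k$ and $|a-\alpha_i|\le2k$.

(2) For $i\notin[m]$ the assertions follow from the definition, since $\iota(p)\in[m]$. Let $i\in[m]$. Part (1) gives $|\delta_i|\le4k$.

If $i<\iota(p)-5$, then $\alpha_i\le\alpha_{\iota(p)}-3k<p-3k$. Every $i$-match $a$ in $u$ or in $u'$ therefore has $a+k<p$. The two words share their first $p-1$ symbols, so they have the same $i$-matches.

If $i>\iota(p)+5$, then $\alpha_i\ge\alpha_{\iota(p)+1}+2k\ge p+2k$. Every $i$-match in $u$ or in $u'$ is therefore at least $p$. Since $u_e=u'_{e+1}$ for $e\ge p$, the $i$-matches in $u'$ are exactly those in $u$, increased by one.
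\end{proof}

\section{Locating codes with redundancy $t\log(n/w)+O_t(1)$}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Throughout this section, $r=2t$.

\subsection{Smoothing the anchors}

Put $\rho=1-\frac1{500k}$ and $\omega(i)=\frac{1-\rho}{1+\rho}\,\rho^{|i|}$ for $i\in\Z$. Then $\sum_i\omega(i)=1$, and $\sum_{i\ge e}\omega(i)\le\rho^e$ for every integer $e\ge0$. Bernoulli's inequality gives $\rho^{250k}\ge1/2$. Given a reference $c$, define
\[
G_s(u)=\sum_{i\in\Z}\omega(i-s)\,a_i(u)\qquad(s\in\Z).
\]

\begin{lemma}\label{lem:smooth}
Let $x$ be generic, let $c$ track $x$, and let $(u,u',p)$ be a step near $x$. Put $\theta_s=G_s(u')-G_s(u)$. Then $0\le\theta_s\le1$ for every $s\in\Z$. Moreover, for every real $T\ge5$,
\[
\theta_s\le10k\rho^T\ \text{ if }s\le\iota(p)-T,\qquad
1-\theta_s\le10k\rho^T\ \text{ if }s\ge\iota(p)+T .
\]
\end{lemma}
\begin{proof}
Write $\iota=\iota(p)$. With $\delta_i$ as in Lemma~\ref{lem:anchor},
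\[
\theta_s=\sum_i\omega(i-s)\,\delta_i,\qquad1-\theta_s=\sum_i\omega(i-s)\,(1-\delta_i),
\]
and $|\delta_i|,|1-\delta_i|\le5k$. Put $\omega_0=\omega(\iota-s)$. Consecutive values of $\omega$ have ratio $\rho$ or $1/\rho$. Hence, for every $s$,
\[
\omega_0/2\le\omega(i-s)\le2\omega_0\qquad\text{whenever }|i-\iota|\le250k .
\]

In each of the two sums, all terms with $|i-\iota|>5$ are nonnegative. The other eleven terms have total absolute value at most $11\cdot5k\cdot2\omega_0=110k\omega_0$. In the first sum, the terms with $\iota+5<i\le\iota+250k$ have $\delta_i=1$, so they contribute at least $(250k-5)\omega_0/2\ge120k\omega_0$. Thus $\theta_s\ge0$. In the second sum, the terms with $\iota-250k\le i<\iota-5$ have $1-\delta_i=1$ and also contribute at least $120k\omega_0$. Thus $\theta_s\le1$.

If $s\le\iota-T$, we use that $\delta_i=0$ for $i<\iota-5$ to get
\[
\theta_s\le5k\sum_{i\ge\iota-5}\omega(i-s)\le5k\rho^{T-5}\le10k\rho^T .
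\]
The bound on $1-\theta_s$ follows in the same way, because $1-\delta_i=0$ for $i>\iota+5$.
\end{proof}

\subsection{Block lengths}

Set
\[
B=\Big\lfloor\frac w{8tk}\Big\rfloor,\qquad N=\Big\lceil\frac{2n}{kB}\Big\rceil,\qquad\xi=n^{-2t-3}.
\]
We have $B\ge w/(16tk)$, so $N\le33tn/w\le n$. From $w\ge10^7t^2\log^3n$ and $k\le7\log n$ we also get $B/(1000k)\ge12t\log n$. Consequently
\begin{equation}\label{eq:tail}
10k\rho^{B/2}\le10k\,e^{-B/(1000k)}\le10k\,n^{-12t}\le\xi .
\end{equation}

Take $A$ and the references $c_x$ from Lemma~\ref{lem:ref}. For $\phi\in[0,1)$, call $x\in A$ \emph{safe} if, with reference $c_x$, the number $G_{jB}(u)+\phi$ is at distance greater than $\xi$ from $\Z$ for all $u\in\Ball_{2t}(x)$ and all $1\le j<N$. For uniform $\phi$, a given $x$ is unsafe with probability at most $2\xi N(4n)^{2t}=o(1)$. Fix $\phi$ so that at least half of $A$ is safe.

Given a reference, define the \emph{boundaries} of a word $u$ by
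\[
g_0(u)=0,\qquad g_j(u)=\lfloor G_{jB}(u)+\phi\rfloor\quad(1\le j<N),\qquad g_N(u)=|u|.
\]
Its \emph{length vector} $\ell(u)\in\Z^N$ has entries $\ell_j(u)=g_j(u)-g_{j-1}(u)$. Let $\mathbf e_j$ be the $j$th unit vector. The next lemma is the property promised in Section~\ref{sec:overview}.

\begin{lemma}\label{lem:unit}
Let $x$ be safe, and compute length vectors with reference $c_x$. There are intervals $I_1,\dots,I_N$, each of length at most $w/t$, with the following property. For every step $(u,u',p)$ near $x$, there is $j\in[N]$ such that
\[
\ell(u')-\ell(u)=\mathbf e_j\qquad\text{and}\qquad p\in I_j .
\]
\end{lemma}
\begin{proof}
Let $I_j=\{p\in[n+2t]:(j-\frac32)B<\iota(p)<(j+\frac12)B\}$. This is an interval because $\iota$ is nondecreasing. On it $\iota$ takes at most $2B$ values, each at most $4k$ times. So $|I_j|\le8kB\le w/t$.

Fix a step and put $\Delta_j=g_j(u')-g_j(u)$. Then $\Delta_0=0$ and $\Delta_N=1$. For the other indices, $0\le\theta_{jB}\le1$ gives $\Delta_j\in\zo$. We claim that for all $0\le j\le N$,
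\begin{equation}\label{eq:step}
\Delta_j=0\ \text{ if }jB\le\iota(p)-B/2,\qquad\Delta_j=1\ \text{ if }jB\ge\iota(p)+B/2 .
\end{equation}
For $j\in\{0,N\}$ this holds because $0<\iota(p)\le m\le NB$. For $1\le j<N$, Lemma~\ref{lem:smooth} and \eqref{eq:tail} show that $\theta_{jB}$ is within $\xi$ of $0$ in the first case, and within $\xi$ of $1$ in the second. Since $x$ is safe, $G_{jB}(u)+\phi$ is farther than $\xi$ from every integer, and \eqref{eq:step} follows.

At most one index $j$ falls in neither case of \eqref{eq:step}. Whatever its value $\Delta_j\in\zo$, the sequence $\Delta_0,\dots,\Delta_N$ has the form $0,\dots,0,1,\dots,1$. If $j$ is the first index with $\Delta_j=1$, then $\ell(u')-\ell(u)=\mathbf e_j$. Applying \eqref{eq:step} to $j$ and $j-1$ gives $jB>\iota(p)-B/2$ and $(j-1)B<\iota(p)+B/2$. That is, $p\in I_j$.
\end{proof}

We call $j$ the \emph{label} of the step.

\subsection{The code}\label{ssec:code}

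\begin{proof}[Proof of Theorem~\ref{thm:main}]
We define the code, bound its redundancy, verify the locating property, and then describe the decoders.

\paragraph*{Construction.}
By Bertrand's postulate, there is a prime $P$ with $\max(N,t)<P\le2\max(N,t)$. For a safe word $x$, let
\[
h(x)=\Big(\sum_{j=1}^N\ell_j(x)\,j^e\Big)_{e\in[t]}\in\F_P^t,
\]
where $\ell(x)$ is computed with reference $c_x$. Let $C$ be a largest set of safe words on which $h$ is constant.

\paragraph*{Redundancy.}
There are at least $2^{n-3200t-3}$ safe words, and $P\le66tn/w$. So the redundancy of $C$ is at most
\[
t\log P+3200t+3\le t\log(n/w)+t\log(66t)+3200t+3 .
\]

\paragraph*{Correctness.}
Let $z$ have length $n-s$, where $0\le s\le t$. If no codeword has $z$ as a subsequence, there is nothing to prove. Otherwise fix one such codeword $x$. Below, all length vectors use the reference $c_x$, and $I_1,\dots,I_N$ are the intervals that Lemma~\ref{lem:unit} provides for $x$.

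Build $x$ from $z$ by $s$ insertions, performed from left to right. In this order, each symbol is inserted at the position that it finally occupies. Each insertion is a step near $x$. Let $J$ be the multiset of their labels, and put $U=\bigcup_{j\in J}I_j$. This is a union of at most $t$ intervals, each of length at most $w/t$.

Now let $y$ be any codeword having $z$ as a subsequence. We show that $y$ agrees with $x$ outside $U$. Build $y$ from $z$ in the same way. All intermediate words lie in $\Ball_{2t}(x)$, so these insertions are also steps near $x$. Let $J'$ be the multiset of their labels. By Lemma~\ref{lem:unit},
\[
\ell(x)=\ell(z)+\sum_{j\in J}\mathbf e_j,\qquad\ell(y)=\ell(z)+\sum_{j\in J'}\mathbf e_j .
\]
Since $d(x,y)\le2t$, Lemma~\ref{lem:ref} gives $c_y=c_x$. So the vector $\ell(y)$ above is the one used to define $h(y)$. The equation $h(x)=h(y)$ now says that $J$ and $J'$ have the same first $t$ power sums in $\F_P$. By Lemma~\ref{lem:newton} and $P>N$, we conclude that $J=J'$.

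We can therefore pair the inserted positions of $x$ with those of $y$ so that the two positions in each pair lie in a common interval $I_j\subseteq U$. Let $i\in[n]\setminus U$. Then $i$ is not an inserted position of either word, and the two positions in each pair are on the same side of $i$. So both words have the same number $b$ of inserted positions before $i$, and $x_i=z_{i-b}=y_i$. Hence $C$ is a $(t,w)$-locating code.

The argument also shows that $y$ is determined by $s$ positions in $U$ and $s$ bits. So at most $(2w)^t$ codewords contain $z$.

\paragraph*{Decoding.}
After at most $t$ deletions, the decoder finds any codeword $x$ containing the received word and outputs $x$ with the positions in $U$ erased.

After a mixture of at most $t$ insertions and deletions, it outputs any codeword $x$ within distance $t$ of the received word. If $y$ was sent, then $d(x,y)\le2t$, so $x$ and $y$ have a common subsequence of length $n-t$. By the locating property, they differ in at most $w$ positions.
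\end{proof}

Corollary~\ref{cor:exact} follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}, because every locating code is an approximate code.

\section{Burst codes imply edit codes}\label{sec:burst}

Both parts of Theorem~\ref{thm:burst} use the following averaging step.

\begin{lemma}\label{lem:shift}
Let $X\subseteq\zo^n$ and $\sigma:X\to\F_Q^n$. There is $C\subseteq X$ with $|C|\ge2^{-\beta_s(n,Q)}|X|$ such that, for $x,y\in C$, the vectors $\sigma(x)$ and $\sigma(y)$ are $s$-burst close only if they are equal.
\end{lemma}
\begin{proof}
Let $D$ attain $\beta_s(n,Q)$. For uniform $v\in\F_Q^n$, the set $\{x\in X:\sigma(x)\in D+v\}$ has the required property, and its expected size is $|X||D|/Q^n$.
\end{proof}

The colorings from Lemma~\ref{lem:facts}(4) used below have $(\log n)^{O(t)}$ colors. We choose $K'_t$ so that this number is at most $Q$, and regard the colors as elements of $\F_Q$.

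\subsection{From bursts of substitutions}

\begin{proof}[Proof of Theorem~\ref{thm:burst}(1)]
Take $A$ and the references $c_x$ from Lemma~\ref{lem:ref} with $r=4t$.

\paragraph*{Construction.}
Let $x\in A$ and $u\in\Ball_{4t}(x)$. Using the reference $c_x$, define the \emph{cuts} $b_j(u)=a_{20j}(u)$ for $0\le j\le n$. By \eqref{eq:gaps} and Lemma~\ref{lem:anchor}(1),
\[
0=b_0(u)\le b_1(u)\le\dots\le b_n(u)=|u|,
\]
and consecutive cuts differ by at most $50k$. The $j$th \emph{segment} of $u$ is the possibly empty word $u(b_{j-1}(u),b_j(u)]$. Let $\sigma(x)\in\F_Q^n$ list the colors of the segments of $x$ under $\chi_{50k,4t}$. Let $C\subseteq A$ be given by Lemma~\ref{lem:shift} with $s=2t$. Its redundancy is at most $\beta_{2t}(n,Q)+6400t+2$.

\paragraph*{Correctness.}
Let $(u,u',p)$ be a step near $x$. Choose an integer $j$, depending only on $x$ and $p$, with $|20j-\iota(p)|\le10$. By Lemma~\ref{lem:anchor}(2), the cuts with index at most $j-1$ are equal in the two words and are less than $p$. The cuts with index at least $j+1$ are larger by one in $u'$, where they are at least $p$. Hence $u$ and $u'$ have the same segments, except possibly segments $j$ and $j+1$.

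Suppose that $x,y\in C$ can produce the same word after at most $t$ edits each. Then at most $2t$ edits turn $x$ into $y$. Write each substitution as a deletion followed by an insertion at the same position. All intermediate words lie in $\Ball_{4t}(x)$, and in particular $c_x=c_y$. The two steps of a substitution have the same $p$, so each edit changes segments within a single set $\{j,j+1\}$. Thus $\sigma(x)$ and $\sigma(y)$ are $2t$-burst close, and so they are equal.

Words of equal color have equal length, so $x$ and $y$ have the same cuts. By Lemma~\ref{lem:facts}(2), corresponding segments are at distance at most $8t$. As they have the same color, they are equal. Hence $x=y$.
\end{proof}

\subsection{From bursts of erasures}

\begin{proof}[Proof of Theorem~\ref{thm:burst}(2)]
Let $X$ be the code of Theorem~\ref{thm:main} with $w=\lceil K_t\log^3n\rceil$. For large $n$, its redundancy is at most $t\log n$. Cut each $x\in X$ into consecutive blocks of length $w$, the last one possibly shorter, and append empty blocks until there are $n$. Let $\sigma(x)$ list their colors under $\chi_{w,2t}$. Let $C\subseteq X$ be given by Lemma~\ref{lem:shift} with $s=t$. Its redundancy is at most $t\log n+\beta_t(n,Q)$.

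Suppose that $x,y\in C$ have a common subsequence of length $n-t$. They agree outside $t$ intervals, each of which lies within two adjacent blocks. So $\sigma(x)$ and $\sigma(y)$ are $t$-burst close, and hence equal. By Lemma~\ref{lem:facts}(2), corresponding blocks are at distance at most $4t$. They have the same color, so $x=y$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:facts}}\label{app:facts}

(1) Editing the factors one at a time shows that $d(x,c)\le\sum_id(x^i,c^i)$ for every factorization. For equality, fix a longest common subsequence of $x$ and $c$, viewed as an order-preserving matching. Exactly $d(x,c)$ symbols are unmatched. Cut $x$ so that the symbols matched into $c^i$ lie in $x^i$. Then $d(x^i,c^i)$ is at most the number of unmatched symbols in $x^i$ and $c^i$, and these numbers sum to $d(x,c)$.

(2) By the triangle inequality, it suffices to treat one insertion. If it occurs after position $b$, the window does not change. Otherwise the window gains one symbol and loses its last one.

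(3) Each such word is obtained by deleting $s$ symbols and then inserting $s$ symbols. Choose the deleted positions, the inserted positions and the inserted bits.

(4) Use a separate palette for each of the $L+1$ lengths. A word has at most $(2L^2)^s$ words of its own length within distance $2s$, including itself. This follows from (3) for lengths at least $s$, and is trivial for shorter lengths. So greedy coloring needs at most $(2L^2)^s$ colors per length. \qed

\subsection{Proof of the bounds \eqref{eq:beta}}\label{app:beta}

A set with no two distinct $s$-burst close vectors has minimum Hamming distance greater than $s$. The Hamming balls of radius $\lfloor s/2\rfloor$ around its elements are disjoint, and each has at least $\binom n{\lfloor s/2\rfloor}$ points. This gives the lower bound.

For the upper bound, let $e$ be the least integer with $Q^e>n^{s-1}Q^{2s-1}$, so that $Q^e\le n^{s-1}Q^{2s}$. Choose columns $v_1,\dots,v_n\in\F_Q^e$ in order. Require $v_j$ to lie outside the span of $v_{j-1}$ together with any $s-1$ pairs of adjacent columns, where undefined columns count as zero. This excludes at most $n^{s-1}Q^{2s-1}$ vectors, so a choice exists. Let $D$ be the kernel of the resulting matrix. Suppose that a nonzero vector of $D$ is supported on $s$ adjacent pairs, and let $j$ be its last nonzero coordinate. Then $v_j$ lies in one of the excluded spans, a contradiction. Hence $\beta_s(n,Q)\le e\log Q\le(s-1)\log n+2s\log Q$. \qed

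\end{document}
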